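\documentclass{amsart}
\usepackage[hmargin=3.3cm,vmargin=3.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\g}{\gamma}
\newcommand{\M}{\mathbb{M}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bbS}{\mathbb{S}}
\newcommand{\mc}{\mathcal}
\newcommand{\mf}{\mathfrak}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\inj}{inj}
\DeclareMathOperator{\dist}{dist}

\title[Trace Asymptotics for Kinetic Brownian Motion]{Trace Asymptotics and Inverse Spectral Theory for Kinetic Brownian Motion on Closed Manifolds}
\author{Claude}
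\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We determine the small noise and small time asymptotics of the trace of the kinetic Brownian semigroup on an arbitrary closed Riemannian manifold. The trace is exponentially small and its leading coefficient is the Laplace transform of the distribution of the sectional curvature. We deduce that the spectrum of the generator at one noise strength detects constant curvature in every dimension, that infinitely many such spectra determine the whole distribution, and that $n+3$ of them confine an $n$-manifold to a $C^\infty$-precompact set.
\end{abstract}

\maketitle

\section{Introduction}
A particle that performs kinetic Brownian motion travels at constant speed while its direction diffuses \cite{ABT15,Li16}. Let $\M$ be a closed connected smooth Riemannian manifold of dimension $n\geq2$. We write $X$ for the geodesic vector field on the sphere bundle $S\M$ and $\Delta_\bbS\geq 0$ for the Laplacian of the fibers. The transition semigroup of the process is $e^{-tP_\g}$, where
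\[
P_\g=-\g X+\tfrac12\g^2\Delta_\bbS,\qquad \g>0.
\]
The spectrum of $P_\g$ on $L^2(S\M)$ is discrete \cite[Prop.~2.1]{KWW}. We call two manifolds \emph{$\g$-isospectral} if their operators $P_\g$ have the same eigenvalues with the same algebraic multiplicities.

The lowest part of this spectrum is understood at both ends of the parameter range. Kolb, Weich and Wolf \cite{KWW} showed on surfaces of constant curvature that every Laplace eigenvalue is a limit of eigenvalues of $P_\g$ as $\g\to\infty$. Ren and Tao \cite{RT22} proved locally uniform convergence to the suitably normalized Laplace spectrum on all closed manifolds. In negative curvature, Drouot \cite{Dro17} proved that the eigenvalues of $\g^{-1}P_\g$ tend to the Pollicott--Ruelle resonances as $\g\to0$. These results recover known spectra from $P_\g$. We ask how much of the geometry of $\M$ the full spectrum of $P_\g$ contains, and we find that it sees the sectional curvature itself.

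Equip the bundle of tangent $2$-planes of $\M$ with the Riemannian volume on the base and the uniform probability measure on the fibers. Let $\mu_\M$ be the image of this measure under the sectional curvature. It is a measure on $\R$ with mass $\operatorname{vol}(\M)$ and support $[\min\sec,\max\sec]$.

\begin{theorem}\label{thm:trace}
There is a constant $c_n>0$ such that for every closed Riemannian $n$-manifold
\[
\sum_{\lambda\in\operatorname{spec}(P_\g)}e^{-t\lambda}
=c_n\,\g^{3-4n}\,t^{(3-5n)/2}\,e^{-2\pi^2/(\g^2t)}\left(\int_\R e^{tx/2}\,d\mu_\M(x)+o(1)\right),
\]
both as $\g\to0$ with $t>0$ fixed and as $t\to0$ with $\g>0$ fixed.
\end{theorem}

An expansion to all orders (Proposition~\ref{prop:expansion}) leads to two inverse spectral theorems. Neither involves an assumption on curvature, topology or genericity.

\begin{theorem}\label{thm:moments}
If $\M$ and $\M_0$ are $\g$-isospectral for $m\geq1$ distinct values of $\g$, then they have the same dimension, and the moments of $\mu_\M$ and $\mu_{\M_0}$ of order $0,\dots,m+1$ agree. In particular:
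\begin{enumerate}[(i)]
\item The spectrum of a single $P_\g$ determines whether $\M$ has constant curvature, and the value of that constant. It characterizes each round sphere among all closed Riemannian manifolds.
\item The spectra for any infinite set of $\g$ determine $\mu_\M$, hence the minimum and the maximum of the sectional curvature.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:compact}
Let $\dim\M_0=n$ and let $\g_1,\dots,\g_{n+3}>0$ be distinct. Every sequence of manifolds that are $\g_\nu$-isospectral to $\M_0$ for all $\nu$ has a subsequence which converges, up to diffeomorphisms, in $C^\infty$ to a closed Riemannian $n$-manifold. In particular, only finitely many diffeomorphism types occur.
\end{theorem}

Note that precompactness cannot be improved to finiteness of the set of isometry classes (see Remark~\ref{rmk:limits}).

The corresponding questions for the Laplacian on functions are classical. Its spectrum detects constant curvature for $n\leq5$ and round spheres for $n\leq6$ \cite{Tan73}; in all dimensions one can use the spectrum on $1$-forms in addition \cite{Pat70}. Osgood, Phillips and Sarnak \cite{OPS88} proved that isospectral sets of surfaces are compact. Anderson \cite{And91} did so for $n=3$ under a lower bound for the lengths of closed geodesics, a hypothesis removed in the recent preprint \cite{LWZ26}. In higher dimensions there are results under a priori geometric bounds \cite{BPP92,Zho97}. Our theorems concern $P_\g$ and do not settle these questions for the Laplacian.

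Small time asymptotics for the kernel of kinetic Brownian motion in the Euclidean plane are due to Franchi \cite{Fra15} and Perruchaud \cite{Per23}, and the latter raises the question of how curvature enters. In $\R^3$ the kernel on the diagonal is the ring closure probability of a wormlike chain, which Shimada and Yamakawa \cite{SY84} computed formally by expanding around circles. For a related diffusion whose velocity may vanish, a trace expansion in powers of $t$ is given in \cite{AHK09}.

The mechanism behind Theorem~\ref{thm:trace} is as follows. The trace counts closed curves of length $\ell=\g t$, weighted by $\exp(-\frac1{2\g}\int k_g^2)$, where $k_g$ is the geodesic curvature. A short closed curve of constant speed has to turn around, and the cheapest way to do so is a circle. For a small circle tangent to a plane of sectional curvature $\kappa$, Gauss--Bonnet gives $\int k_g^2\approx4\pi^2/\ell-\kappa\ell$. This accounts for both exponentials. We make it rigorous by a version of the Laplace method on Wiener space \cite{Bis84,BA88}. As in Bismut's splitting of Wiener space, the closing condition is solved within a finite dimensional family of perturbations of the path. For Theorem~\ref{thm:compact} we follow the scheme of \cite{OPS88,And91,BPP92,LWZ26}: bound curvature by trace invariants and exclude short closed geodesics. Here the second step comes from the exponential smallness of the trace, since a short geodesic would contribute more than all circles together.

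Section~\ref{sec:prelim} collects the probabilistic and geometric tools. Section~\ref{sec:trace} proves the trace expansion, and Section~\ref{sec:inverse} deduces Theorems~\ref{thm:moments} and~\ref{thm:compact}.

\section{Preliminaries}\label{sec:prelim}
\subsection{Kinetic Brownian Motion}
Let $O\M$ be the bundle of orthonormal frames $u\colon\R^n\to T_x\M$. Let $du$ be the product of the Riemannian volume and the Haar probability measure, and let $dz$ be its image on $S\M$ under $u\mapsto ue_1$. The standard horizontal vector fields $H_\xi$, $\xi\in\R^n$, preserve $du$.

By a \emph{path} we mean a continuous map $v\colon[0,1]\to\bbS^{n-1}$ with $v_0=e_1$. We write $\|\cdot\|$ for the supremum norm on $[0,1]$ and $I(v)=\frac12\int_0^1|\dot v|^2\in[0,\infty]$. The development of $v$ with length $\ell$ from the frame $u$ is
\[
Y_s(u,v)=u_sv_s\in S\M,\qquad \dot u_s=\ell H_{v_s}(u_s),\quad u_0=u.
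\]
Let $B$ be a Brownian motion in $\R^n$ and let $w$ be the spherical Brownian motion
\begin{equation}\label{eq:sde}
dw=\sigma\big(dB-w\langle w,dB\rangle\big)-\tfrac{n-1}2\sigma^2w\,ds,\qquad w_0=e_1.
\end{equation}
Then $Y_s(u,w)$ is the diffusion generated by $\ell X-\frac12\sigma^2\Delta_\bbS$, see \cite{ABT15}. This operator equals $-tP_\g$ under the following convention, which we keep throughout:
\begin{equation}\label{eq:param}
\ell=\g t,\qquad\sigma^2=\g^2t,\qquad\text{so that}\quad t=\ell^2/\sigma^2.
\end{equation}

\begin{proposition}\label{prop:kbm}
For $s>0$ the diffusion $Y_s$ has a smooth transition density $p_s(z,z')$, and
\[
\sum_{\lambda\in\operatorname{spec}(P_\g)}e^{-t\lambda}=\tr e^{-tP_\g}=\int_{S\M}p_1(z,z)\,dz.
\]
For each $s\in(0,1]$ there is $C=C(\M,s)$ with $\sup p_s\leq C(\ell\sigma)^{-C}$ for all $\ell,\sigma\in(0,1]$.
\end{proposition}
\begin{proof}
See Appendix.
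\end{proof}

Put $L_s=\int_0^s(dw\,w^T-w\,dw^T)=\sigma\int_0^s(dB\,w^T-w\,dB^T)$. The martingales in this formula and in \eqref{eq:sde} have bounded integrands. Hence all exponential moments of
\[
Z=1+(\|w-e_1\|+\|L\|)/\sigma
\]
are bounded uniformly for $\sigma\leq1$. For smooth $g\colon[0,1]\to SO(n)$ with $g_0=1$ let $\Lambda=g^{-1}\dot g$ and
\[
S(g)=\int_0^1\langle\Lambda w,dw\rangle+\frac12\int_0^1|\Lambda w|^2
=\frac12\Big(\langle\Lambda_1,L_1\rangle-\int_0^1\langle\dot\Lambda,L\rangle+\int_0^1|\Lambda w|^2\Big).
\]
The last expression is a smooth function of a pair $(w,L)$ of continuous vector and matrix valued functions. Its value at $(e_1,0)$ is $I(ge_1)$.

\begin{lemma}\label{la:girsanov}
For measurable $\phi\geq0$ we have $\E[\phi(w)]=\E[\phi(gw)e^{-S(g)/\sigma^2}]$.
\end{lemma}
\begin{proof}
We have $\langle\Lambda w,dw\rangle=\sigma\langle\Lambda w,dB\rangle$. By Girsanov's theorem $\widetilde B=B+\sigma^{-1}\int\Lambda w\,ds$ is a Brownian motion under $e^{-S(g)/\sigma^2}\PP$. The path $gw$ solves \eqref{eq:sde} with $dB$ replaced by $g\,d\widetilde B$.
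\end{proof}

\subsection{Curvature Polynomials}
We view the components of the tensors $\nabla^iR$ as functions on $O\M$. One of them is the sectional curvature $\kappa(u)$ of the plane spanned by $ue_1,ue_2$, and $\mu_\M=\kappa_*(du)$.

\begin{definition}
A \emph{monomial} with $r$ factors is a product of components of $\nabla^{i_1}R,\dots,\nabla^{i_r}R$. Its \emph{weight} is $\sum(i_\nu+2)$ and its \emph{degree} is $\sum(i_\nu+1)$. We let $\mc P_{j,r}$ be the span of the monomials of weight $j$ with at least $r$ factors, regarded as functions on the frame bundles of all $n$-manifolds simultaneously.
\end{definition}

These spaces are finite dimensional, $\mc P_{j,r}=0$ for $j<2r$, and $\mc P_{j,r}\mc P_{j',r'}\subseteq\mc P_{j+j',r+r'}$. The field $H_\xi$ acts by covariant differentiation. By the Ricci identity, interchanging two derivatives in a monomial of $\mc P_{j,r}$ changes it by an element of $\mc P_{j,r+1}$. Monomials of odd weight are odd under $u\mapsto-u$ and have integral zero. The integral of a monomial of weight $2$ is a universal multiple of $\int\kappa\,du$.

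In the normal coordinates defined by $u$, let $\mathsf E$ be the radially parallel frame and $\Gamma$ its connection form. For $j\geq1$ the Taylor coefficients of order $j$ of the metric and of $\mathsf E$, and those of order $j-1$ of $\Gamma$, belong to $\mc P_{j,1}$ \cite[App.~II]{ABP73}.

\begin{lemma}\label{la:interpolation}
Let $k\geq1$, $d=2k+2$ and $f_i=\|\nabla^iR\|_{L^{d/(i+1)}}$ for $0\leq i\leq k$. Call a monomial \emph{subordinate} if it has degree less than $d$, or degree $d$ and at least three factors. With constants that depend only on $n$, $k$ and $\operatorname{vol}(\M)$:
\begin{enumerate}[(i)]
\item $f_i\leq Cf_0^{1-i/k}f_k^{i/k}$,
\item $|\int\mf m\,du|\leq\eps f_k^2+C_\eps(1+f_0^d)$ for subordinate $\mf m$ and every $\eps>0$,
\item $f_0^d\leq C\int\kappa^d\,du$ and $f_k^2\leq C\int(H_{e_1}^k\kappa)^2du+C(1+f_0^d)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Hamilton's inequality \cite[\S12]{Ham82} states that $\|\nabla T\|_{L^{2r}}^2\leq(2r-2+n)\|\nabla^2T\|_{L^p}\|T\|_{L^q}$ for all tensors $T$ on a closed manifold if $1/p+1/q=1/r\leq1$. It gives $f_i^2\leq Cf_{i-1}f_{i+1}$, which implies (i).

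In (ii) a single differentiated factor has integral zero. Otherwise $\mf m$ has $r$ factors and a total of $N<2k$ derivatives. After integration by parts no factor carries more than $k$ of them. H\"older's inequality and (i) bound the integral by $Cf_k^{N/k}f_0^{r-N/k}$. In the variables $f_k^{1/(k+1)}$ and $f_0$ this is homogeneous of degree $N+r\leq d$, and the first variable has exponent less than $d$. Young's inequality gives (ii).

The values of $\kappa$ on a fiber of $O\M$ determine $R$ linearly. Equivalence of norms in finite dimensions gives the first part of (iii). The values of $H_{e_1}^k\kappa$ on a fiber determine the polynomial $\langle(\nabla^k_yR)(e,y)y,e\rangle$ in $(y,e)$ linearly. By the Jacobi equation, this polynomial times $-2(k+1)/(k+3)!$ is the part of order $k+2$ of the metric in normal coordinates, modulo $\mc P_{k+2,2}$. In turn, $\nabla^kR$ is a linear function of that part plus products of Taylor coefficients of lower order. Thus $|\nabla^kR|^2$ is at most the fiber mean of $C(H_{e_1}^k\kappa)^2+p$ for some $p\in\mc P_{2k+4,4}$. Now apply (ii) to $p$.
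\end{proof}

\subsection{The Closing Condition}
Let $\ell<\inj(\M)$. In the normal coordinates defined by $u$, write the developed frame as $u_s=\mathsf E(\ell x_s)h_s$, where $\ell x_s$ is its base point and $h_s\in SO(n)$. Then
\begin{equation}\label{eq:ode}
\dot x=\mathsf E(\ell x)hv,\qquad\dot h=-\ell\,\Gamma_{\ell x}(\dot x)h,\qquad x_0=0,\quad h_0=1.
\end{equation}
The solution is smooth in $(\ell,v)$, also at $\ell=0$, where $x_s=\int_0^sv$ and $h=1$. We have $Y_1=Y_0$ if and only if $x_1=0$ and $h_1v_1=e_1$. With $\perp$ denoting the projection onto $e_1^\perp$, put
\[
F(v)=F_{u,\ell}(v)=\big(x_1,(h_1v_1)^\perp\big)\in\R^{2n-1}.
\]
At $\ell=0$ the closing condition reads $\int v=0$, $v_1=e_1$. By Wirtinger's inequality it forces $I(v)\geq2\pi^2$, with equality exactly on the set
\[
\mc C=\{s\mapsto e_1\cos2\pi s+\omega\sin2\pi s\mid\omega\perp e_1,\ |\omega|=1\}.
\]
For $v$ near $\mc C$ let $\omega(v)$ be the unit vector in the direction of $\int_0^1v_s^\perp\sin2\pi s\,ds$, and let $\omega'(v)$ consist of its components $3,\dots,n$. We set
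\[
G=(F,\omega')\in\R^q,\qquad q=3n-3.
\]
Let $A\in\mf{so}(n)$ be given by $Ae_1=e_2$, $Ae_2=-e_1$ and $Ae_i=0$ for $i\geq3$. The primitive of the path $e^{2\pi sA}e_1\in\mc C$ runs counterclockwise around a disc $D\subset\R^2$ of area $1/(4\pi)$. For $\xi\in\R^n$ near $e_1$ let $\theta(\xi)=\arctan(\xi^2/\xi^1)$, where the upper indices denote components.

\begin{lemma}\label{la:closing}
There are $r_0,\eta_0>0$ and smooth $\Xi^1,\dots,\Xi^q\colon[0,1]\to\mf{so}(n)$ vanishing at $0$, all depending only on $n$, with the following properties. Let $g^a_s=e^{2\pi sA}\exp(\sum a_i\Xi^i_s)$. If $\|w-e_1\|\leq\eta_0$ and $\ell$ is small in terms of $\M$, then $a\mapsto G(g^aw)$ maps $\{|a|<r_0\}$ diffeomorphically onto a neighborhood of $0$. Let $a(\ell)$ be its zero, $1/J(\ell)$ the absolute value of its Jacobian there, and
\[
\vartheta(\ell)=\theta\big(g_1^{a(\ell)}w_1\big),\qquad b(\ell)=\big(a(\ell)-a(0),\,J(\ell)-J(0),\,\vartheta(\ell)\big).
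\]
Then $b(\ell)=O(\ell^2)$, and all derivatives of $b$ are bounded, uniformly in $(u,w)$. The $j$-th Taylor coefficients of $b$ are elements of $\mc P_{j,1}$ which are bounded and Lipschitz in $w$. For $w\equiv e_1$ the Taylor series $\vartheta_*$ of $\vartheta$ satisfies
\begin{equation}\label{eq:holonomy}
\vartheta_*(\ell)\equiv-\sum_{i\geq0}\frac{\ell^{i+2}}{i!}\int_DH_x^i\kappa\,dx,
\end{equation}
where the coefficient of $\ell^j$ is taken modulo $\mc P_{j,2}$. In particular $-2\pi\vartheta_*=\frac12\kappa\ell^2+O(\ell^3)$.
\end{lemma}
\begin{proof}
A smooth variation of $e^{2\pi sA}e_1$ has the form $\phi(s)e^{2\pi sA}e_2+y(s)$, where $y\perp e_1,e_2$ and both $\phi$ and $y$ vanish at $0$. It can be written as $e^{2\pi sA}\Xi_se_1$ with $\Xi_0=0$. At $\ell=0$ the differential of $G$ has the components
\[
\int\phi\,e^{2\pi sA}e_2,\qquad\phi(1),\qquad\int y,\qquad y(1),\qquad2\int y\sin2\pi s.
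\]
These are $3+3(n-2)=q$ independent functionals, and we choose the $\Xi^i$ dual to them. The implicit function theorem gives $a(\ell)$ and the uniform bounds. By \eqref{eq:ode} the $j$-th Taylor coefficient of $G$ in $\ell$, $j\geq1$, is a smooth function of $v$ with values in $\mc P_{j,1}^q$. Implicit differentiation transfers this to $b$. Moreover $b(0)=0$ and $\mc P_{1,1}=0$.

If $w\equiv e_1$, then $a(0)=0$ and $\vartheta=\theta(h_1^{-1}e_1)$. Modulo terms with two curvature factors, \eqref{eq:ode} and Stokes' theorem give
\[
\vartheta_*\equiv\oint_{\ell\partial D}\Gamma_{21}=-\int_{\ell D}d\Gamma_{12},\qquad d\Gamma_{12}(\partial_1,\partial_2)(x)\equiv\kappa(\mathsf E(x)).
\]
The Taylor series of $\kappa(\mathsf E(x))$ is $\sum H_x^i\kappa(u)/i!$, which proves \eqref{eq:holonomy}.
\end{proof}

\section{Trace Asymptotics of the Kinetic Brownian Motion}\label{sec:trace}
We normalize the trace as
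\[
\mc T=\ell^n\sigma^{3n-3}e^{2\pi^2/\sigma^2}\tr e^{-tP_\g}.
\]
In this section $\M$ and $T>0$ are fixed, $\sigma\to0$, and all estimates are uniform for $\sigma^3\leq\ell\leq T\sigma$. By \eqref{eq:param} this range contains both limits of Theorem~\ref{thm:trace}, so that theorem is the first assertion of the following proposition.

\begin{proposition}\label{prop:expansion}
There is $c_n>0$ such that $\mc T=c_n\int e^{t\kappa/2}du+o(1)$. Moreover, there are $p_{j,r}(\sigma)\in\mc P_{j,r}$, independent of $\M$, such that for every $K\geq0$
\begin{equation}\label{eq:expansion}
\mc T=\sum_{0\leq2r\leq j\leq2K}\ell^j\sigma^{-2r}\int p_{j,r}(\sigma)\,du+O(t^{K+1}).
\end{equation}
We have $p_{j,0}=0$ for $j>0$. The limits $p_{j,r}(0)=\lim_{\sigma\to0}p_{j,r}(\sigma)$ exist and satisfy, as formal series,
\begin{equation}\label{eq:limits}
\sum_j\ell^jp_{j,r}(0)=\frac{c_n}{r!}\big(-2\pi\vartheta_*(\ell)\big)^r.
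\end{equation}
\end{proposition}

The proof uses a small number $0<\eta\leq\eta_0/12$, which Lemma~\ref{la:integrable} will fix in terms of $n$. Let $\psi(v)\in[0,1]$ be a continuous function of $\dist(v,\mc C)$ that equals $1$ up to distance $\eta$ and vanishes beyond distance $2\eta$. We first discard the paths that are far from $\mc C$.

\begin{lemma}\label{la:far}
Let $\delta_\eps$ be a probability density on $S\M$ supported in the $\eps$-ball around $ue_1$. There is $\delta>0$ such that for small $\sigma$, all $u$, and $\eps$ small in terms of $\ell$,
\[
\E\big[(1-\psi(w))\,\delta_\eps(Y_1(u,w))\big]\leq e^{-(2\pi^2+\delta)/\sigma^2}.
\]
\end{lemma}
\begin{proof}
The sublevel sets of $I$ are compact. By the equality case of Wirtinger's inequality there are therefore $\zeta\in(0,\eta/2)$ and $\delta>0$ such that $I\geq2\pi^2+3\delta$ on the closed set
\[
\mc K=\Big\{v\ \Big|\ |v_1-e_1|\leq2\zeta,\ \Big|\int v\Big|\leq2\zeta,\ \dist(v,\mc C)\geq\eta/2\Big\}.
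\]
Let $\mc B$ be the event $\sup_{s\geq1-\tau}|w_s-w_{1-\tau}|>\zeta$. The exponential martingale inequality lets us fix $\tau\in(0,\frac12)$ such that $\PP(\mc B)\leq e^{-(2\pi^2+2\delta)/\sigma^2}$ for small $\sigma$.

Condition at time $1/2$ and bound the law of $Y_{1/2}$ by $(\sup p_{1/2})\,dz$. For each fixed path $v$, the map $u'\mapsto Y_{1/2}(u',v)$ sends $du'$ to $dz$. As $\mc B$ is rotation invariant and depends only on the second half of $w$, we obtain
\[
\E[\one_{\mc B}\,\delta_\eps(Y_1)]\leq\PP(\mc B)\sup p_{1/2}.
\]
If $\delta_\eps(Y_1)\neq0$, then $|w_1-e_1|\leq\zeta$ and $|\int w|\leq\zeta$ by \eqref{eq:ode}. If in addition $\psi(w)\neq1$ and $\mc B$ fails, then $w$ stopped at time $1-\tau$ lies in $\mc K$. By the Freidlin--Wentzell upper bound, whose rate function here is $I$, the latter event has probability at most $e^{-(2\pi^2+2\delta)/\sigma^2}$. By the Markov property at time $1-\tau$ its contribution is at most this probability times $\sup p_\tau$. Both suprema are $O(\sigma^{-C})$ by Proposition~\ref{prop:kbm}.
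\end{proof}

We turn to the remaining paths. Let $\phi_\eps$ and $\tilde\phi_\eps$ be radial approximate identities with shrinking supports on $\R^{2n-1}$ and $\R^{n-2}$. The components of $F$ are coordinates of $Y_1$ near $ue_1$, and in them $dz$ has density $\mathrm{const}\cdot\ell^n$ at the origin. Up to a positive dimensional factor and the error from Lemma~\ref{la:far}, $\ell^n\tr e^{-tP_\g}$ is thus the limit as $\eps\to0$ of
\[
\int\E[\psi(w)\phi_\eps(F(w))]\,du.
\]
The group $O(n-1)$ fixing $e_1$ acts by $(u,w)\mapsto(uo,o^{-1}w)$ and preserves the measure $\psi\,\phi_\eps(F)\,d\PP\,du$. The image of this measure under $\omega$ is therefore uniform on $\bbS^{n-2}$. At the cost of the factor $\operatorname{vol}(\bbS^{n-2})$ we may hence insert $\tilde\phi_\eps(\omega')\one_{\langle\omega,e_2\rangle>0}$ in the limit. For $n=2$ only the indicator is present and the factor is $2$.

Fix a smooth probability density $\chi$ supported in the unit ball of $\R^q$ with $\chi(0)>0$. Apply Lemma~\ref{la:girsanov} with $g=g^a$ and average against $\sigma^{-q}\chi(a/\sigma)\,da$. If $\psi(v)\neq0$ and $|\omega(v)-e_2|\leq\eta$, then $v$ is within $11\eta$ of $e^{2\pi sA}e_1$. So for small $\sigma$ and $\eps$ only the event
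\[
\Omega=\{\|w-e_1\|\leq12\eta\}
\]
contributes. On $\Omega$ we substitute $G(g^aw)$ for $a$ by Lemma~\ref{la:closing} and let $\eps\to0$. This is dominated convergence, since $|S(g^a)|\leq C(1+\|L\|)$. With a dimensional constant $c'>0$ we arrive at
\begin{equation}\label{eq:reduction}
\mc T=c'\int\E\big[\psi(g^{a(\ell)}w)\,W\big]du+O(e^{-\delta/\sigma^2}),
\end{equation}
where
\[
W=\one_\Omega\,J(\ell)\,\chi\big(a(\ell)/\sigma\big)\exp\big(-\sigma^{-2}(S(g^{a(\ell)})-2\pi^2)\big).
\]

To analyze the exponent we define on $\Omega$
\begin{align*}
Q&=\sigma^{-2}\big(2\pi^2+2\pi\theta(w_1)-S(g^0)\big),\\
U(a)&=S(g^a)-S(g^0)-2\pi\big(\theta(g^a_1w_1)-\theta(w_1)\big),
\end{align*}
so that
\begin{equation}\label{eq:action}
S(g^{a(\ell)})-2\pi^2=-\sigma^2Q+U(a(\ell))+2\pi\vartheta(\ell).
\end{equation}
The function $U$ is smooth in $(a,w,L)$, affine in $L$, and zero for $a=0$. At $(w,L)=(e_1,0)$ we have $S(g^a)=I(g^ae_1)$, and $g^0e_1$ is a geodesic of the sphere with final velocity $2\pi e_2$. The first variation formula shows that $\partial_aU$ vanishes at $(0,e_1,0)$. Hence, for $|a|\leq2\sigma$,
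\begin{equation}\label{eq:U}
|U|\leq C\sigma^2Z,\qquad|\partial_aU|\leq C\sigma Z,\qquad|\partial_a^iU|\leq C_iZ\quad(i\geq2).
\end{equation}
The term $Q$ is quadratic in the fluctuations, and its control needs the constraint imposed by $\chi$.

\begin{lemma}\label{la:integrable}
Let $\Omega'=\Omega\cap\{|a(0)|\leq2\sigma\}$. If $\eta$ is small in terms of $n$, then $\one_{\Omega'}e^Q$ is bounded in $L^p$ for some $p>1$. Moreover $\one_\Omega Q\to2\pi^2\int_0^1|\beta|^2$ in probability, where $\beta=(B^3,\dots,B^n)$.
\end{lemma}
\begin{proof}
Let $y=(w^3,\dots,w^n)$. We stop all stochastic integrals when $|w-e_1|$ first exceeds $12\eta$, which changes nothing on $\Omega$. The function $\theta$ is harmonic on the sphere with gradient $Aw/|Aw|^2$, and $|Aw|^2=1-|y|^2$. It\^o's formula gives, on $\Omega$,
\[
Q=2\pi^2\int_0^1|y/\sigma|^2+N_1,\qquad N=\frac{2\pi}\sigma\int\frac{|y|^2}{1-|y|^2}\langle Aw,dB\rangle.
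\]
For $n=2$ this says $Q=0$. In general $y/\sigma\to\beta$ uniformly and $\langle N\rangle_1\to0$, both in probability. This proves the second claim.

On $\Omega$ we have $\langle N\rangle_1\leq C\eta^2\int|y/\sigma|^2$. Let $p'$ be conjugate to $p$. The stochastic exponential of $pp'N$ has mean at most $1$, so H\"older's inequality yields
\begin{equation}\label{eq:holder}
\E[\one_{\Omega'}e^{pQ}]\leq\E\Big[\one_{\Omega'}\exp\Big((2\pi^2p^2+C_p\eta^2)\int|y/\sigma|^2\Big)\Big]^{1/p}.
\end{equation}
By \eqref{eq:sde}, $y/\sigma=\beta+e$ on $\Omega$, where $e$ is the sum of a bounded process and a martingale with quadratic variation $O(\eta^2)$. Thus, for any given $C$, $\E[e^{C\|e\|^2}]$ is bounded once $\eta$ is small.

On $\Omega'$ the map $G$ for $\ell=0$ satisfies $|G(g^0w)|\leq C\sigma$. In particular
\begin{equation}\label{eq:functionals}
y_1,\qquad\int y,\qquad\int y\sin2\pi s
\end{equation}
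are $O(\sigma)$, and the same functionals of $\beta$ are $O(1+\|e\|)$. Let $\beta^0$ be $\beta$ minus its conditional expectation given these functionals. That conditional expectation is linear in them, so
\[
\|y/\sigma-\beta^0\|\leq C(1+\|e\|)\quad\text{on }\Omega'.
\]
The Cameron--Martin space of the Gaussian process $\beta^0$ consists of the $H^1$-functions $y$ with $y_0=0$ for which \eqref{eq:functionals} vanishes. These are periodic with mean zero, and no nonzero one is a combination of $\cos2\pi s$ and $\sin2\pi s$. Wirtinger's inequality and compactness give $\int|\dot y|^2\geq\lambda\int|y|^2$ on this space for some $\lambda>4\pi^2$. Consequently $\E[\exp(\lambda'\int|\beta^0|^2)]<\infty$ for $\lambda'<\lambda/2$. Finally insert
\[
\int|y/\sigma|^2\leq p\int|\beta^0|^2+C_p(1+\|e\|^2)
\]
into \eqref{eq:holder} and use H\"older's inequality once more. The result is bounded if we first choose $p>1$ with $4\pi^2p^4<\lambda$ and then $\eta$ small.
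\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:expansion}]
By \eqref{eq:action} we have $W=\Phi(b(\ell)/\sigma^2)$ with the random function
\[
\Phi(\xi,\iota,\alpha)=\one_\Omega\,e^Q\,\big(J(0)+\sigma^2\iota\big)\,\chi\big(a(0)/\sigma+\sigma\xi\big)\exp\big(-\sigma^{-2}U(a(0)+\sigma^2\xi)-2\pi\alpha\big).
\]
This function depends on $\sigma$ but not on $\M$, $u$ or $\ell$. Its argument $b(\ell)/\sigma^2=O(t)$ stays in a bounded set. On such a set, and for small $\sigma$, \eqref{eq:U} bounds $\Phi$ and each of its derivatives by $C\one_{\Omega'}e^{Q+CZ}$. A derivative involving $\xi$ or $\iota$ gains an additional factor $\sigma$. By Lemma~\ref{la:integrable} this majorant is bounded in some $L^p$ with $p>1$.

We have $\psi(g^{a(\ell)}w)W=W$ unless $\|w-e_1\|>\eta/2$, an event of probability $O(e^{-c/\sigma^2})$. By H\"older's inequality we may drop $\psi$ from \eqref{eq:reduction} after decreasing $\delta$.

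The pair $(w-e_1,L)/\sigma$ converges uniformly, in probability, to a linear function of $B$. So $a(0)/\sigma$ converges to a centered Gaussian vector $a_*$, and $J(0)$ converges to a positive constant. Since $U$ vanishes to second order at $(0,e_1,0)$, the quantity $\sigma^{-2}U(a(0))$ converges too. Hence $\Phi(0)$ converges in probability, and by uniform integrability in $L^1$, to $\chi(a_*)$ times a strictly positive random variable. As $\chi(0)>0$, the number $c_n=c'\lim\E[\Phi(0)]$ is finite and positive.

By Lemma~\ref{la:closing},
\[
-2\pi\vartheta(\ell)/\sigma^2=t\big(\kappa(u)/2+O(\ell+\|w-e_1\|)\big).
\]
It follows that $c'\E[W]=c_ne^{t\kappa(u)/2}+o(1)$ uniformly in $u$. This is the first assertion.

For the second, let $p_{j,r}(\sigma)$ be the expectation of the $j$-th Taylor coefficient in $\ell$ of
\[
\frac{c'}{r!}\,D^r\Phi(0)\big(b(\ell),\dots,b(\ell)\big).
\]
It lies in $\mc P_{j,r}$ by Lemma~\ref{la:closing}. As $\sigma\to0$, the path $w$ tends to $e_1$ and only the derivative $\partial_\alpha^r\Phi(0)=(-2\pi)^r\Phi(0)$ survives. This gives \eqref{eq:limits}. Now expand $\Phi$ to order $K$ and each of the resulting products of components of $b$ to order $2K+1$ in $\ell$. The errors have expectation $O(t^{K+1})$, and the terms with $j=2K+1$ integrate to zero. Since $t\geq\sigma^4$, the error in \eqref{eq:reduction} is $O(t^{K+1})$ as well.
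\end{proof}

\section{Inverse Spectral Theory of the Kinetic Brownian Motion}\label{sec:inverse}
For manifolds $\M$, $\M_0$ of the same dimension and $p\in\mc P_{j,r}$ we abbreviate
\[
[p]=\int_{O\M}p\,du-\int_{O\M_0}p\,du.
\]

\begin{proof}[Proof of Theorem~\ref{thm:moments}]
The power of $t$ in Theorem~\ref{thm:trace} shows that the dimensions agree. Put $D_i(\sigma)=\sum_{r\leq i}\sigma^{2i-2r}[p_{2i,r}(\sigma)]$. By \eqref{eq:limits},
\[
\lim_{\sigma\to0}D_i(\sigma)=\frac{c_n}{2^i\,i!}[\kappa^i].
\]
For each of the given values $\g_1,\dots,\g_m$ we use \eqref{eq:expansion} with $t=\sigma^2/\g_\nu^2$ and obtain
\[
\sum_{i=0}^{m+1}\g_\nu^{-2i}\sigma^{2i}D_i(\sigma)=O(\sigma^{2m+4}).
\]
This first gives $[1]=0$, so $D_0$ vanishes identically. It then gives $[\kappa]=0$, so $D_1$, being a multiple of $[\kappa]$, vanishes identically too. The Vandermonde matrix $(\g_\nu^{-2i})_{1\leq\nu\leq m,\,2\leq i\leq m+1}$ is invertible. Hence $D_i(\sigma)=O(\sigma^2)$ and $[\kappa^i]=0$ for all $i\leq m+1$.

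The curvature is constant if and only if $\mu_\M$ has variance zero, and the sphere is singled out among its quotients by its volume. This proves (i). Part (ii) holds because a compactly supported measure is determined by its moments.
\end{proof}

The next two propositions need only one value of $\g$. Their constants depend on $\M_0$ and $\g$ but not on $\M$.

\begin{proposition}\label{prop:derivatives}
Let $k\geq1$. In the notation of Lemma~\ref{la:interpolation}, every $\M$ that is $\g$-isospectral to $\M_0$ satisfies $f_k^2\leq C_k(1+f_0^d)$.
\end{proposition}
\begin{proof}
Dimension and volume are fixed by Theorem~\ref{thm:moments}. From \eqref{eq:expansion} with $\ell=\sigma^2/\g$ and $K=d$ we get
\[
\sum_{2r\leq j\leq2d}\g^{-j}\sigma^{2(j-r-d)}[p_{j,r}(\sigma)]\longrightarrow0\qquad(\sigma\to0).
\]
The terms with $j-r>d$ tend to zero. Those with $j-r=d$ and $r\leq1$ vanish, because $p_{d,0}=0$ and $d+1$ is odd. All remaining $p_{j,r}$ except $p_{d+2,2}$ are combinations of subordinate monomials. So there are functions $\beta_{\mf m}$, independent of $\M$, such that
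\[
[p_{d+2,2}(0)]+\sum_{\mf m\text{ subordinate}}\beta_{\mf m}(\sigma)[\mf m]\longrightarrow0.
\]
The real vectors $(x_0,(x_{\mf m}))$ with $x_0+\sum\beta_{\mf m}(\sigma)x_{\mf m}\to0$ form a finite dimensional linear space which does not contain $(1,0)$. On this space $x_0$ is therefore a linear function of the $x_{\mf m}$. We conclude that
\begin{equation}\label{eq:audible}
\Big|\int_{O\M}p_{d+2,2}(0)\,du\Big|\leq C+C\sum_{\mf m\text{ subordinate}}\Big|\int_{O\M}\mf m\,du\Big|.
\end{equation}

We compute the left side modulo integrals of elements of $\mc P_{d+2,3}$, whose monomials are subordinate. This allows us to commute derivatives. By \eqref{eq:limits}, \eqref{eq:holonomy} and integration by parts,
\begin{align*}
\frac1{2\pi^2c_n}\int p_{d+2,2}(0)\,du
&\equiv\sum_{i+i'=2k}\frac1{i!\,i'!}\int_{D\times D}\int H_x^i\kappa\;H_y^{i'}\kappa\;du\,dx\,dy\\
&\equiv\frac1{(2k)!}\int_{D\times D}\int\kappa\,H_{y-x}^{2k}\kappa\;du\,dx\,dy\\
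&=\frac{(-1)^k}{(2k)!}\int_{D\times D}|x-y|^{2k}dx\,dy\int(H_{e_1}^k\kappa)^2du.
\end{align*}
The last step uses the invariance of $\kappa$ under rotations of the $(e_1,e_2)$-plane. The claim now follows from \eqref{eq:audible} and Lemma~\ref{la:interpolation}~(ii) and~(iii).
\end{proof}

\begin{proposition}\label{prop:noncollapse}
There is $c\in(0,1]$ such that every $\M$ that is $\g$-isospectral to $\M_0$ satisfies $\inj(\M)\geq c\min(1,\|R\|_{L^\infty}^{-1/2})$.
\end{proposition}
\begin{proof}
Otherwise there is a sequence $\M_i$ of such manifolds for which $l_i=2\inj(\M_i)\to0$ and $l_i^2\|R\|_{L^\infty}\to0$. By Klingenberg's lemma, $\M_i$ has a closed geodesic of length $l_i$ for large $i$. Divide all distances by $l_i$ and choose a base point on this geodesic. The injectivity radius is now $1/2$ and the curvature tends to zero. By the Cheeger--Gromov theorem \cite{Pet16}, a subsequence converges in the pointed $C^{1,\alpha}$-topology to a complete flat manifold $\M_\infty$, and the geodesics converge to a closed geodesic. We transport the metrics to $\M_\infty$ and identify the frame bundles by orthonormalization.

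Perturb the limit geodesic to a smooth closed curve that is not a geodesic, and let $\ell_*$ be its length. This curve is the development of a smooth nonconstant path $V$ from a frame $u_*$. For a small perturbation we have $I(V)<\pi^2$.

On $\M_\infty$ the map $v\mapsto Y_1(u_*,v)$ is $v\mapsto(\ell_*\int v,v_1)$ followed by a covering map. It is a submersion at $V$. Indeed, suppose that $\langle\xi,\int\delta v\rangle+\langle\xi',\delta v_1\rangle=0$ for all variations $\delta v$, where $\xi'\perp V_1$. Then $\xi$ is parallel to every $V_s$, so $\xi=0$, and then $\xi'=0$. We can therefore choose $r_1>0$ and a smooth family $g^a\colon[0,1]\to SO(n)$, $a\in\R^{2n-1}$, $|a|\leq2r_1$, with $g^a_0=1$ and $g^0e_1=V$, such that $a\mapsto Y_1(u_*,g^ae_1)$ is an embedding. It sends $0$ to $u_*e_1$. If $r_1$ and $\zeta$ are small, then $S(g^a)\leq\pi^2$ on the event
\[
\mc E=\{\|w-e_1\|+\|L\|\leq\zeta\}.
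\]

Now develop with length $\ell_*$ on the rescaled $\M_i$. The Christoffel symbols converge locally uniformly. Hence $a\mapsto Y_1(u,g^aw)$ is uniformly close to the above embedding on $\mc E$, provided that $i$ is large, $\zeta$ is small and $u$ lies in a small fixed neighborhood of $u_*$. By Brouwer's theorem it takes the value $z=ue_1$ at some $|a|\leq r_1$.

This map is also Lipschitz for the Sasaki metric, with a constant independent of $i$, $u$ and $w$. To see this let $v=g^aw$, and let $\xi\in\R^n$ and $\Theta\in\mf{so}(n)$ be the horizontal and vertical parts of $\partial_au_s$. The structure equations give
\[
\dot\xi=\ell_*(\partial_av+\Theta v),\qquad\dot\Theta=\ell_*R(v,\xi),
\]
and Gronwall's lemma applies.

On $\mc E$ the set of $a$ for which $Y_1(u,g^aw)$ is $\eps$-close to $z$ thus has measure at least $c\eps^{2n-1}$ for small $\eps$. Averaging Lemma~\ref{la:girsanov} over $|a|\leq2r_1$ and letting $\eps\to0$, we find
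\[
p_1(z,z)\geq c\,e^{-\pi^2/\sigma^2}\,\PP(\mc E)
\]
on a set of $z$ whose measure is bounded below. Take $\sigma^2=\g^2t_i$ with $t_i=\ell_*l_i/\g\to0$. Then $p_1$ is the kernel of the operator $e^{-t_iP_\g}$ of the original manifold $\M_i$, and $\PP(\mc E)\to1$. By isospectrality
\[
\tr e^{-t_iP_\g}\geq c\,e^{-\pi^2/(\g^2t_i)}\qquad\text{on }\M_0.
\]
This contradicts Theorem~\ref{thm:trace}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:compact}]
Let $\M$ range over the manifolds in question. Take $k=\lfloor n/2\rfloor+1$, so that $n<d=2k+2\leq n+4$. By Theorem~\ref{thm:moments} the dimension, the volume and $\int\kappa^d\,du$ are fixed. Lemma~\ref{la:interpolation} and Proposition~\ref{prop:derivatives} then bound $f_0,\dots,f_k$.

Let $\rho=c\min(1,\|R\|_{L^\infty}^{-1/2})$ be the radius from Proposition~\ref{prop:noncollapse}. On each ball $B_\rho$ of this radius, normal coordinates are uniformly bi-Lipschitz by Rauch's theorem. So the Euclidean first order Sobolev inequalities hold there with uniform constants, and Kato's inequality lets us iterate them for tensors. Center the ball at a maximum of $|R|$. Since $k>n/2$,
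\[
\|R\|_{L^\infty}\leq C\sum_{i=0}^k\rho^{i-n/2}\|\nabla^iR\|_{L^2(B_\rho)}
\leq C\sum_{i=0}^k\rho^{i-n(i+1)/d}f_i\leq C\rho^{-1}\leq C\big(1+\|R\|_{L^\infty}^{1/2}\big).
\]
Therefore the curvature is uniformly bounded, and $\rho\leq\inj(\M)$ is bounded below.

Proposition~\ref{prop:derivatives} now bounds $\|\nabla^kR\|_{L^2}$ for every $k$, and the same Sobolev inequality bounds $\|\nabla^kR\|_{L^\infty}$ for every $k$. The diameter is bounded because the volume is fixed and each $B_\rho$ has a definite volume. Closed $n$-manifolds with uniform bounds on the diameter, the inverse injectivity radius and each $\nabla^kR$ form a $C^\infty$-precompact set by the Cheeger--Gromov theorem \cite{Ham95,Pet16}.
\end{proof}

\begin{remark}\label{rmk:limits}
Gordon and Wilson \cite{GW84} constructed nontrivial continuous families of compact nilmanifolds $\Pi_s\backslash N$, with a fixed left invariant metric on $N$, for which the representations $L^2(\Pi_s\backslash N)$ are unitarily equivalent. On $L^2(\Pi_s\backslash N)\otimes L^2(\bbS^{n-1})$ the operator $P_\g$ is built from left invariant vector fields and operators on the sphere. These manifolds are therefore $\g$-isospectral for all $\g$, and the set in Theorem~\ref{thm:compact} can be infinite.

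Several values of $\g$ enter the proof of Theorem~\ref{thm:compact} only through the bound for $\int\kappa^d\,du$. We do not know whether one value suffices there or in Theorem~\ref{thm:moments}~(ii).
\end{remark}

\appendix
\section{Proof of Proposition \ref{prop:kbm}}
Write $\Delta_\bbS=-\sum V_j^2$ with divergence free vertical vector fields $V_j$ as in \cite{Dro17}. The fields $V_j$ and $[V_j,X]$ span the contact distribution of $S\M$, and together with $[V_i,[V_j,X]]$ they span the tangent bundle. By H\"ormander's theorem $p_s$ exists and is smooth. Hence $e^{-tP_\g}$ is of trace class with trace $\int p_1(z,z)\,dz$. By Lidskii's theorem the trace is also the sum of the nonzero eigenvalues. The generalized eigenspace of such an eigenvalue $\nu$ is finite dimensional and invariant under the semigroup. It is therefore the sum of the generalized eigenspaces of $P_\g$ for those $\lambda$ with $e^{-t\lambda}=\nu$. This proves the trace formula.

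The bound is the usual quantitative form of H\"ormander's theorem; see \cite{KS85} for the probabilistic version. The dependence on $\ell$ and $\sigma$ can be read from Kohn's proof \cite[\S22.2]{Hor85}. For fixed $z$, the function $(s,z')\mapsto p_s(z,z')$ is annihilated by
\[
\mc D=\partial_s+\ell X-\tfrac12\sum(\sigma V_j)^2.
\]
That proof gives $\eps>0$ such that
\[
\|\mc V\phi\|_{H^{\eps-1}}\leq C\big(\|\mc D\phi\|_{L^2}+\|\phi\|_{L^2}\big)
\]
for $\phi$ supported in a fixed compact set and every bracket $\mc V$ of length at most $3$ of the fields $\sigma V_j$ and $\partial_s+\ell X$. Here $C$ depends only on upper bounds for finitely many derivatives of these fields, so it is uniform for $\ell,\sigma\leq1$. Any fixed vector field is a combination of such brackets with coefficients that are $O(\ell^{-1}\sigma^{-2})$ in $C^\infty$. The subelliptic estimate, and each step of the local regularity argument based on it, therefore gains $\eps$ derivatives at a cost polynomial in $(\ell\sigma)^{-1}$. Since $p_s(z,\cdot)$ has mass one, it is uniformly bounded in a local Sobolev space of negative order. Finitely many steps lead from there to the supremum norm.

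\begin{thebibliography}{KWW20}

\bibitem[ABP73]{ABP73} M.~Atiyah, R.~Bott, and V.~K. Patodi, \emph{On the heat equation and the index theorem}, Invent. Math. \textbf{19} (1973).

\bibitem[ABT15]{ABT15} J.~Angst, I.~Bailleul, and C.~Tardif, \emph{Kinetic Brownian motion on Riemannian manifolds}, Electron. J. Probab. \textbf{20} (2015).

\bibitem[AHK09]{AHK09} S.~Albeverio, A.~Hilbert, and V.~Kolokoltsov, \emph{Asymptotic expansions for the heat kernel and the trace of a stochastic geodesic flow}, arXiv:0912.4683.

\bibitem[And91]{And91} M.~T. Anderson, \emph{Remarks on the compactness of isospectral sets in low dimensions}, Duke Math. J. \textbf{63} (1991).

\bibitem[BA88]{BA88} G.~Ben~Arous, \emph{D\'eveloppement asymptotique du noyau de la chaleur hypoelliptique hors du cut-locus}, Ann. Sci. \'Ecole Norm. Sup. \textbf{21} (1988).

\bibitem[Bis84]{Bis84} J.-M. Bismut, \emph{Large deviations and the Malliavin calculus}, Birkh\"auser, 1984.

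\bibitem[BPP92]{BPP92} R.~Brooks, P.~Perry, and P.~Petersen, \emph{Compactness and finiteness theorems for isospectral manifolds}, J. Reine Angew. Math. \textbf{426} (1992).

\bibitem[Dro17]{Dro17} A.~Drouot, \emph{Stochastic stability of Pollicott--Ruelle resonances}, Comm. Math. Phys. \textbf{356} (2017); arXiv:1607.03841.

\bibitem[Fra15]{Fra15} J.~Franchi, \emph{Exact small time equivalent for the density of the circular Langevin diffusion}, arXiv:1510.04070.

\bibitem[GW84]{GW84} C.~S. Gordon and E.~N. Wilson, \emph{Isospectral deformations of compact solvmanifolds}, J. Differential Geom. \textbf{19} (1984).

\bibitem[Ham82]{Ham82} R.~S. Hamilton, \emph{Three-manifolds with positive Ricci curvature}, J. Differential Geom. \textbf{17} (1982).

\bibitem[Ham95]{Ham95} R.~S. Hamilton, \emph{A compactness property for solutions of the Ricci flow}, Amer. J. Math. \textbf{117} (1995).

\bibitem[H\"or85]{Hor85} L.~H\"ormander, \emph{The analysis of linear partial differential operators III}, Springer, 1985.

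\bibitem[KS85]{KS85} S.~Kusuoka and D.~Stroock, \emph{Applications of the Malliavin calculus II}, J. Fac. Sci. Univ. Tokyo Sect. IA Math. \textbf{32} (1985).

\bibitem[KWW20]{KWW} M.~Kolb, T.~Weich, and L.~L. Wolf, \emph{Spectral asymptotics for kinetic Brownian motion on surfaces of constant curvature}, arXiv:2011.06434.

\bibitem[Li16]{Li16} X.-M. Li, \emph{Random perturbation to the geodesic equation}, Ann. Probab. \textbf{44} (2016).

\bibitem[LWZ26]{LWZ26} Y.~Li, Y.~Wu, and J.~Zhou, \emph{Shortest closed geodesics on three-dimensional isospectral manifolds}, arXiv:2609.28380.

\bibitem[OPS88]{OPS88} B.~Osgood, R.~Phillips, and P.~Sarnak, \emph{Compact isospectral sets of surfaces}, J. Funct. Anal. \textbf{80} (1988).

\bibitem[Pat70]{Pat70} V.~K. Patodi, \emph{Curvature and the fundamental solution of the heat operator}, J. Indian Math. Soc. \textbf{34} (1970).

\bibitem[Per23]{Per23} P.~Perruchaud, \emph{Small time expansion for a strictly hypoelliptic kernel}, arXiv:2301.06904.

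\bibitem[Pet16]{Pet16} P.~Petersen, \emph{Riemannian geometry}, 3rd ed., Springer, 2016.

\bibitem[RT22]{RT22} Q.~Ren and Z.~Tao, \emph{Spectral asymptotics for kinetic Brownian motion on Riemannian manifolds}, arXiv:2212.05394.

\bibitem[SY84]{SY84} J.~Shimada and H.~Yamakawa, \emph{Ring-closure probabilities for twisted wormlike chains. Application to DNA}, Macromolecules \textbf{17} (1984).

\bibitem[Tan73]{Tan73} S.~Tanno, \emph{Eigenvalues of the Laplacian of Riemannian manifolds}, T\^ohoku Math. J. \textbf{25} (1973).

\bibitem[Zho97]{Zho97} G.~Zhou, \emph{Compactness of isospectral compact manifolds with bounded curvatures}, Pacific J. Math. \textbf{181} (1997).

\end{thebibliography}
\end{document}
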